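\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Mat}{\mathcal M^{N\times N}}
\newcommand{\Sym}{\mathcal M^{N\times N}_{\rm sym}}
\newcommand{\Skw}{\mathcal M^{N\times N}_{\rm skew}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bA}{\mathbf A}
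\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\wconv}{\rightharpoonup}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\argmin}{argmin}

\title[Linearization in pure traction problems]{A direct proof of the linearization of Finite Elasticity in Pure Traction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maddalena, Percivale and Tomarelli proved that, for a hyperelastic body under equilibrated and compatible loads, the linear strains of almost minimizers of the rescaled nonlinear energies converge weakly to the strain of a minimizer of a limit energy. We give a short proof of their theorem under the same hypotheses.

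The work of the loads is written as the work of the stress that solves the linear problem, and a square is completed at each point of the body. The resulting inequality gives the a priori bounds, the convergence of the energies and the convergence of the strains. No extraction of subsequences, lower semicontinuity theorem or $\Gamma$-limit is needed.
\end{abstract}

\maketitle
\tableofcontents

\begin{flushleft}
{\bf AMS Classification Numbers (2020):} 74B20, 74B05, 49J45.\\
{\bf Key Words:} Finite elasticity, linear elasticity, pure traction problems, geometric rigidity.
\end{flushleft}

\section{Introduction}

Linear elasticity is obtained from finite elasticity by expanding the stored energy around a natural state. The expansion alone says nothing about minimizers. Their convergence was proved by Dal Maso, Negri and Percivale \cite{DNP} for bodies whose displacement is prescribed on part of the boundary, by means of $\Gamma$-convergence and of the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}.

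In the \emph{pure traction problem} the body $\Omega$ is not held anywhere. If $\cW$ is the stored energy density and $\cL$ is the work of the loads, one studies
\[
\cF_h(\bv)=h^{-2}\int_\Omega\cW(\bx,\bI+h\nabla\bv)\,d\bx-\cL(\bv),\qquad h\to0_+,
\]
on the whole of $H^1(\Omega;\R^N)$. Rotations cost no elastic energy, so almost minimizers need not be bounded in $H^1$. Moreover the elastic energy controls the rescaled Green strain $\bS=\E(\bv)+\frac h2\nabla\bv^T\nabla\bv$, but not the linear strain $\E(\bv)=\sym\nabla\bv$. Maddalena, Percivale and Tomarelli \cite[Theorem 2.2]{MPT} found a compatibility condition on $\cL$ under which the linear strains of almost minimizers still converge weakly. The limit is the strain of a minimizer of
\[
\cF(\bv)=\min_{\bW\ \rm skew}\int_\Omega\cV_0\big(\bx,\E(\bv)-\tfrac12\bW^2\big)\,d\bx-\cL(\bv),
\]
where $\cV_0$ is the quadratic energy density of the linear theory.

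The proof in \cite{MPT} obtains compactness by contradiction, distinguishing three regimes of blow-up. It then proves a lower bound with the convex minorants of \cite{DNP}, and an upper bound with mollified recovery sequences. The simplest proof known to us is that of Maor and Mora \cite{MM}, who treat all equilibrated loads in every dimension; see also \cite{MP} for loads that are not strictly compatible. They measure the displacement from the nearest rigid motion, prove a compactness theorem and a $\Gamma$-convergence theorem in the new variables, and deduce the convergence of almost minimizers. They assume that the Taylor remainder of $\cW$ is uniform in $\bx$, which \cite{MPT} does not. More recently, Conti, Dolzmann and M\"uller \cite[Section 7.2]{CDM} derived compactness and the lower bound, for a homogeneous body without loads, from an approximation theorem for almost isometric maps.

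These arguments first extract a weak limit and then identify it by semicontinuity. Here we begin with the solution $\bv_0$ of the linear problem, its energy $m$ and its stress $\bT$, and we compare every displacement with it. We split the linear strain as $\E(\bv)=\bS+\frac12\bW^2+\bZ$, with $\bW$ constant and skew-symmetric, and insert this in $\cL(\bv)=\int_\Omega\bT\cdot\E(\bv)\,d\bx$. Completing a square gives
\[
\cF_h(\bv)-m\ \ge\ c\,\|\bS-\E(\bv_0)\|_{L^2}^2+c\,|\bW|^2-\int_\Omega\bT\cdot\bZ\,d\bx-\int_\Omega\rho_h(\bx,\bS)\,d\bx .
\]
Along almost minimizers $\bZ$ tends weakly to zero. The remainder $\rho_h$ tends to zero \emph{pointwise}, below a fixed integrable function, whatever the strain $\bS$ may be. Hence dominated convergence replaces both compactness and semicontinuity. The density need not be truncated or convexified, its Taylor remainder need not be uniform in $\bx$, and the upper bound only requires testing with a fixed smooth displacement. The same inequality shows that the Green strains converge strongly in $L^2$.

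Several ingredients are borrowed. Separating the rotation given by the rigidity estimate, and bounding it directly through the loads, follows \cite{MM}; Lemma \ref{split} is a quantitative form of the computation in the remark after \cite[Theorem 5.3]{MM}. The translation by $\frac12\bW^2\bx$ that compares $\cF$ with the linear energy comes from the proof of \cite[Theorem 4.1]{MPT}. Pairing a symmetric stress with the Green strain is classical in complementary energy principles and in criteria for global minimality \cite{GS,GNRT}. There the energy is convex in the strain and the stress is that of the nonlinear problem. We use the linear stress instead, and Lemma \ref{square} takes the place of convexity.

Section \ref{sec:main} states the theorem, Section \ref{sec:proofs} proves it, and Section \ref{sec:limit} collects consequences of the proof. Like \cite{MPT} and \cite{MM}, we use Korn's inequality and geometric rigidity. Only an easier special case of the latter is needed. The Appendix proves that case, and can be skipped by a reader who accepts \cite{FJM}.

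\section{Notation and main result}\label{sec:main}

Let $N\in\{2,3\}$ and let $\Omega\subset\R^N$ be a bounded, connected, open Lipschitz set. We write $\Mat$, $\Sym$, $\Skw$ for the real, symmetric and skew-symmetric $N\times N$ matrices. We set $\bA\cdot\bB=\Tr(\bA^T\bB)$, $|\bA|^2=\bA\cdot\bA$, $\sym\bA=\frac12(\bA+\bA^T)$ and $\E(\bv)=\sym\nabla\bv$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $H^1$ stands for $H^1(\Omega;\R^N)$.

The density $\cW:\Omega\times\Mat\to[0,+\infty]$ is measurable for the product of the Lebesgue and Borel $\sigma$-algebras. We assume that there is $\kappa>0$ such that, for a.e.\ $\bx$ and all $\bF\in\Mat$, $\bR\in SO(N)$,
\begin{gather}
\cW(\bx,\bF)=+\infty\ \text{ if }\det\bF\le0,\qquad \cW(\bx,\bR\bF)=\cW(\bx,\bF),\qquad \cW(\bx,\bI)=0,\label{frame}\\
\cW(\bx,\bF)\ge\kappa\,\big|\tfrac12(\bF^T\bF-\bI)\big|^2.\label{coerc}
\end{gather}
For $\bB\in\Sym$ put $\cV(\bx,\bB)=\cW(\bx,\sqrt{\bI+2\bB})$ if $\bI+2\bB$ is positive definite, and $\cV(\bx,\bB)=+\infty$ otherwise. By polar decomposition,
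\begin{equation}\label{WV}
\cW(\bx,\bF)=\cV\big(\bx,\tfrac12(\bF^T\bF-\bI)\big)\qquad\text{if }\det\bF>0 .
\end{equation}
We also assume that there are $r,\gamma>0$ such that, for a.e.\ $\bx$,
\begin{equation}\label{reg}
\cV(\bx,\cdot)\in C^2(\{|\bB|<r\}),\qquad |D^2\cV(\bx,\bB)[\bA,\bA]|\le2\gamma|\bA|^2\quad\text{for }|\bB|<r,\ \bA\in\Sym .
\end{equation}
Conditions \eqref{frame}, \eqref{coerc}, \eqref{reg} are the \emph{standard structural conditions} of \cite{MPT}. The absence of stress in the reference state, $D\cV(\bx,\mathbf 0)=\mathbf 0$, follows from $\cV\ge0=\cV(\bx,\mathbf 0)$.

Let $\cV_0(\bx,\bB)=\frac12D^2\cV(\bx,\mathbf 0)[\bB,\bB]$. For a.e.\ fixed $\bx$, condition \eqref{coerc} and Taylor's formula give
\begin{gather}
h^{-2}\cV(\bx,h\bB)\ge\kappa|\bB|^2\ \text{ for all }\bB,\qquad h^{-2}\cV(\bx,h\bB)\le\gamma|\bB|^2\ \text{ if }h|\bB|<r,\label{bounds}\\
h^{-2}\cV(\bx,h\bB)\to\cV_0(\bx,\bB)\quad\text{as }h\to0_+,\text{ uniformly for $\bB$ in bounded sets.}\label{taylor}
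\end{gather}
In particular
\begin{equation}\label{ellipt}
\kappa|\bB|^2\le\cV_0(\bx,\bB)\le\gamma|\bB|^2\qquad\forall\,\bB\in\Sym .
\end{equation}

Given $\mathbf f\in L^2(\partial\Omega;\R^N)$ and $\mathbf g\in L^2(\Omega;\R^N)$, we define on $H^1$
\begin{align*}
\cL(\bv)&=\int_{\partial\Omega}\mathbf f\cdot\bv\,d\mathcal H^{N-1}+\int_\Omega\mathbf g\cdot\bv\,d\bx,\\
\cF_h(\bv)&=h^{-2}\int_\Omega\cW(\bx,\bI+h\nabla\bv)\,d\bx-\cL(\bv)\qquad(h>0),\\
\cE(\bv)&=\int_\Omega\cV_0(\bx,\E(\bv))\,d\bx-\cL(\bv),\\
\cF(\bv)&=\min_{\bW\in\Skw}\int_\Omega\cV_0\big(\bx,\E(\bv)-\tfrac12\bW^2\big)\,d\bx-\cL(\bv).
\end{align*}
The last minimum is attained, since the integral is continuous and coercive in $\bW$. The loads are \emph{equilibrated} if
\begin{equation}\label{equi}
\cL(\bz)=0\qquad\text{whenever }\E(\bz)=\mathbf 0,
\end{equation}
and \emph{compatible} if
\begin{equation}\label{comp}
\cL(\bW^2\bx)<0\qquad\forall\,\bW\in\Skw\setminus\{\mathbf 0\}.
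\end{equation}

\begin{definition}
Let $h_j\to0_+$. We call $(\bv_j)\subset H^1$ a \emph{minimizing sequence} for $(\cF_{h_j})$ if $\cF_{h_j}(\bv_j)-\inf\cF_{h_j}\to0$.
\end{definition}

\begin{theorem}[Maddalena, Percivale, Tomarelli]\label{main}
Assume the standard structural conditions, \eqref{equi} and \eqref{comp}, and let $h_j\to0_+$. Then $(\cF_{h_j})$ has minimizing sequences and $\cE$ has a minimizer $\bv_0\in H^1$. Every minimizing sequence $(\bv_j)$ satisfies, with $\bW_0=\mathbf 0$,
\begin{gather}
\E(\bv_j)\wconv\E(\bv_0)\quad\text{weakly in }L^2(\Omega;\Mat),\label{c1}\\
\sqrt{h_j}\,\nabla\bv_j\to\bW_0\quad\text{strongly in }L^2(\Omega;\Mat),\label{c2}\\
\lim_{j\to\infty}\cF_{h_j}(\bv_j)=\cF(\bv_0)=\min_{H^1}\cF,\label{c3}\\
\cF(\bv_0)=\int_\Omega\cV_0\big(\bx,\E(\bv_0)-\tfrac12\bW_0^2\big)\,d\bx-\cL(\bv_0).\label{c4}
\end{gather}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.2]{MPT}, \eqref{c1}--\eqref{c4} are stated along a subsequence, for some $\bv_0\in H^1$ and some $\bW_0\in\Skw$. That $\bv_0$ minimizes $\cE$ and that $\bW_0=\mathbf 0$ are shown afterwards, in \cite[Theorem 4.1 and Corollary 4.2]{MPT}. The proof below gives all of this together.
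\end{remark}

\section{Proofs}\label{sec:proofs}

The hypotheses of Theorem \ref{main} are in force. The letter $C$ denotes constants that depend only on $\Omega$, $\kappa$, $\gamma$ and the loads. We use two inequalities.

\smallskip
{\bf Korn Inequality} (see, e.g., \cite[Theorem 2.1]{Co}). For every $\bv\in H^1$ there is $\bz$ with $\E(\bz)=\mathbf 0$ and $\|\bv-\bz\|_{H^1}\le C\|\E(\bv)\|_2$.

\smallskip
{\bf Rigidity Inequality.} For every $\by\in H^1$ with $\det\nabla\by>0$ a.e.\ there is $\bR\in SO(N)$ such that
\begin{equation}\label{rigid}
\|\nabla\by-\bR\|_2\le C\,\|\nabla\by^T\nabla\by-\bI\|_2 .
\end{equation}
This follows from \cite[Theorem 3.1]{FJM}, which has the smaller quantity $\|\dist(\nabla\by,SO(N))\|_2$ on the right. A direct proof is in the Appendix.

\smallskip
By Korn's inequality, \eqref{ellipt}, \eqref{equi} and the Lax--Milgram lemma, $\cE$ has a minimizer $\bv_0$. Its strain and stress
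\[
\bE_0=\E(\bv_0),\qquad \bT=D\cV_0(\bx,\bE_0)
\]
are symmetric fields in $L^2$, and $|\bT|\le2\gamma|\bE_0|$. The Euler--Lagrange equation, and its case $\bv=\bv_0$, give
\begin{equation}\label{EL}
\cL(\bv)=\int_\Omega\bT\cdot\E(\bv)\,d\bx\quad\forall\,\bv\in H^1,\qquad\quad m:=\min\cE=-\int_\Omega\cV_0(\bx,\bE_0)\,d\bx .
\end{equation}
By \eqref{comp} and homogeneity there is $\beta>0$ such that
\begin{equation}\label{beta}
-\tfrac12\cL(\bW^2\bx)\ge\beta|\bW|^2\qquad\forall\,\bW\in\Skw .
\end{equation}

The first lemma compares the linear strain with the Green strain.

\begin{lemma}[\bf splitting of the strain]\label{split}
Let $\cF_h(\bv)<+\infty$ and $\bS=\E(\bv)+\frac h2\nabla\bv^T\nabla\bv$. Then $\bS\in L^2$ and
\begin{equation}\label{dec}
\E(\bv)=\bS+\tfrac12\bW^2+\bZ,
\end{equation}
where $\bW\in\Skw$ is constant and, with $t=|\bW|+\sqrt h\,\|\bS\|_2$,
\begin{equation}\label{est}
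\|\bZ\|_2\le C\|\bS\|_2,\qquad \|\sqrt h\,\nabla\bv\|_2\le Ct,\qquad \|\bZ\|_1\le C\sqrt h\;t\,\|\bS\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{frame} and \eqref{coerc}, the map $\by=\bx+h\bv$ satisfies $\det\nabla\by>0$ a.e.\ and $\nabla\by^T\nabla\by-\bI=2h\bS\in L^2$. So \eqref{rigid} gives
\[
\bI+h\nabla\bv=\bR+h\bG,\qquad \bR\in SO(N),\qquad\|\bG\|_2\le C\|\bS\|_2 .
\]
By the Euler--Rodrigues formula, $\bR=\bI+\sin\vartheta\,\bU+(1-\cos\vartheta)\bU^2$ for some $\vartheta\in\R$ and $\bU\in\Skw$. With $\bW=\sqrt{2(1-\cos\vartheta)/h}\;\bU$ we have
\[
\sym\bR-\bI=\tfrac h2\bW^2,\qquad|\bR-\bI|^2=2\Tr(\bI-\bR)=h|\bW|^2 .
\]
Since $\nabla\bv=h^{-1}(\bR-\bI)+\bG$, this yields \eqref{dec} with $\bZ=\sym\bG-\bS$, and the first two estimates. Expanding $(\bR+h\bG)^T(\bR+h\bG)=\bI+2h\bS$ we find
\[
\bZ=\sym\big((\bI-\bR)^T\bG\big)-\tfrac h2\bG^T\bG .
\]
Hence $|\bZ|\le\sqrt h\,|\bW||\bG|+\frac h2|\bG|^2$, and the third estimate follows.
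\end{proof}

The second lemma concerns a single point $\bx$. It measures the error made by completing the square as if the density were quadratic.

\begin{lemma}[\bf completing the square]\label{square}
For $h>0$ and $\bB\in\Sym$, let $\rho_h(\bx,\bB)$ be the positive part of
\begin{equation}\label{rho}
\tfrac\kappa2|\bB-\bE_0(\bx)|^2+\bT(\bx)\cdot\bB-\cV_0(\bx,\bE_0(\bx))-h^{-2}\cV(\bx,h\bB).
\end{equation}
Then, for a.e.\ $\bx\in\Omega$,
\[
\sup_{\bB}\rho_h(\bx,\bB)\le C|\bE_0(\bx)|^2\quad\forall\,h>0,\qquad\qquad\lim_{h\to0_+}\ \sup_{\bB}\rho_h(\bx,\bB)=0 .
\]
\end{lemma}

\begin{proof}
Fix $\bx$ and omit it. By \eqref{bounds}, \eqref{ellipt} and $|\bT|\le2\gamma|\bE_0|$, the quantity \eqref{rho} is at most
\[
(\kappa+2\gamma)|\bE_0||\bB|-\tfrac\kappa2|\bB|^2 .
\]
This proves the first claim, and shows that $\rho_h(\bB)=0$ outside a ball that does not depend on $h$. On the other hand,
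\[
\tfrac\kappa2|\bB-\bE_0|^2\le\cV_0(\bB-\bE_0)=\cV_0(\bB)-\bT\cdot\bB+\cV_0(\bE_0).
\]
So \eqref{rho} is also at most $\cV_0(\bB)-h^{-2}\cV(h\bB)$, which tends to $0$ uniformly on that ball by \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The basic inequality.} Let $\cF_h(\bv)<+\infty$. By \eqref{WV}, \eqref{EL} and \eqref{dec},
\[
\cF_h(\bv)=\int_\Omega\big(h^{-2}\cV(\bx,h\bS)-\bT\cdot\bS\big)\,d\bx-\tfrac12\cL(\bW^2\bx)-\int_\Omega\bT\cdot\bZ\,d\bx .
\]
The definition of $\rho_h$, the formula for $m$ and \eqref{beta} turn this into
\begin{equation}\label{key}
\cF_h(\bv)-m\ \ge\ \tfrac\kappa2\|\bS-\bE_0\|_2^2+\beta|\bW|^2-\int_\Omega\bT\cdot\bZ\,d\bx-\int_\Omega\rho_h(\bx,\bS)\,d\bx .
\end{equation}
By the two lemmas, the last two integrals are bounded by $C(1+\|\bS\|_2)$. Therefore
\begin{equation}\label{apriori}
\cF_h(\bv)\ge\tfrac\kappa4\|\bS\|_2^2+\beta|\bW|^2-C .
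\end{equation}
In particular $-C\le\inf\cF_h\le\cF_h(\mathbf 0)=0$, and minimizing sequences exist.

\smallskip
\emph{Convergence.} Let $(\bv_j)$ be a minimizing sequence. If $\bw\in C^1(\overline\Omega;\R^N)$, then $\det(\bI+h\nabla\bw)>0$ for small $h$, and $\E(\bw)+\frac h2\nabla\bw^T\nabla\bw\to\E(\bw)$ uniformly. So $\cF_h(\bw)\to\cE(\bw)$ by \eqref{bounds}, \eqref{taylor} and dominated convergence. Such $\bw$ are dense in $H^1$ and $\cE$ is continuous, hence
\begin{equation}\label{upper}
\limsup_{j\to\infty}\cF_{h_j}(\bv_j)\le m .
\end{equation}
For large $j$, let $\bS_j,\bW_j,\bZ_j$ be given by Lemma \ref{split}. By \eqref{apriori}, $\|\bS_j\|_2$ and $|\bW_j|$ are bounded. By \eqref{est}, $\bZ_j$ is bounded in $L^2$ and tends to $\mathbf 0$ in $L^1$. Since $L^\infty$ is dense in $L^2$, it follows that $\bZ_j\wconv\mathbf 0$ in $L^2$, so $\int_\Omega\bT\cdot\bZ_j\,d\bx\to0$. By Lemma \ref{square} and dominated convergence, $\int_\Omega\rho_{h_j}(\bx,\bS_j)\,d\bx\to0$ as well. Now \eqref{key} and \eqref{upper} force
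\begin{equation}\label{strong}
\cF_{h_j}(\bv_j)\to m,\qquad\|\bS_j-\bE_0\|_2\to0,\qquad\bW_j\to\mathbf 0 .
\end{equation}
Then \eqref{dec} gives \eqref{c1}, and the second estimate in \eqref{est} gives \eqref{c2}.

\smallskip
\emph{The minimum of $\cF$.} For all $\bv\in H^1$ and $\bW\in\Skw$, by \eqref{beta},
\begin{equation}\label{shift}
\int_\Omega\cV_0\big(\bx,\E(\bv)-\tfrac12\bW^2\big)\,d\bx-\cL(\bv)=\cE\big(\bv-\tfrac12\bW^2\bx\big)-\tfrac12\cL(\bW^2\bx)\ge m+\beta|\bW|^2 .
\end{equation}
Thus $m\le\cF\le\cE$, and so $\cF(\bv_0)=\cE(\bv_0)=m=\min\cF$. Together with \eqref{strong}, this proves \eqref{c3} and \eqref{c4}.
\end{proof}

\section{Limit energy and Linear Elasticity}\label{sec:limit}

The splitting \eqref{dec} explains the form of $\cF$. Along sequences of bounded energy, $\E(\bv)-\frac12\bW^2$ is the Green strain up to an error that tends weakly to zero. The proof also gives the following statement, whose first part is \cite[Theorem 4.1]{MPT}.

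\begin{corollary}
Under the hypotheses of Theorem \ref{main}, $\min\cF=\min\cE$ and $\argmin\cF=\argmin\cE$. Moreover every minimizing sequence satisfies
\[
\E(\bv_j)+\tfrac12h_j\nabla\bv_j^T\nabla\bv_j\to\E(\bv_0)\qquad\text{strongly in }L^2(\Omega;\Mat).
\]
\end{corollary}

\begin{proof}
Since $m\le\cF\le\cE$, the minima agree and every minimizer of $\cE$ minimizes $\cF$. Conversely, if $\cF(\bv)=m$, then by \eqref{shift} the minimum defining $\cF(\bv)$ is attained at $\bW=\mathbf 0$, so $\cE(\bv)=m$. The last claim is part of \eqref{strong}.
\end{proof}

\begin{remark}
As noted in \cite[Remark 2.4]{MPT}, Theorem \ref{main} holds under weaker coercivity. Our proof also works if \eqref{coerc} is replaced by $\cW(\bx,\bF)\ge\kappa\dist^2(\bF,SO(N))$, with two changes.

In Lemma \ref{split}, take $\bS=h^{-1}\big(\sqrt{\nabla\by^T\nabla\by}-\bI\big)$. Then $h|\bS|=\dist(\nabla\by,SO(N))$, so the full estimate of \cite{FJM} gives $\|\bG\|_2\le C\|\bS\|_2$. The last formula for $\bZ$ gains the term $\frac h2\bS^2$, and \eqref{est} is unchanged.

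In Lemma \ref{square} and in the derivation of \eqref{key}, replace $h^{-2}\cV(\bx,h\bB)$ by $h^{-2}\cW(\bx,\bI+h\bB)$ if $\bI+h\bB$ is positive definite, and by $+\infty$ otherwise. This function is at least $\kappa|\bB|^2$ and converges to $\cV_0(\bx,\cdot)$ uniformly on bounded sets. No other property was used there.
\end{remark}

\begin{remark}
The argument concerns minimizing sequences only. It does not reprove the $\Gamma$-convergence statements of \cite[Lemma 3.4]{MPT} and \cite[Theorem 5.2]{MM}, which have their own interest and are not part of Theorem \ref{main}.
\end{remark}

\appendix
\section{The rigidity inequality for the Green strain}

We prove \eqref{rigid}. The scheme is that of \cite{FJM}, for which see also \cite{Co}: harmonic replacement, an interior estimate, and a weighted Poincar\'e inequality. In the present case no Lipschitz truncation is needed, because the cofactor matrix grows at most quadratically when $N\le3$. For the interior estimate we use the classical formula for the Christoffel symbols.

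Put $d(\bF)=\dist(\bF,SO(N))$ and $\delta(\bx)=\dist(\bx,\partial\Omega)$. The weighted Poincar\'e inequality (\cite{BS}, or \cite[Theorem 2.9]{Co}) states that
\begin{equation}\label{wp}
\min_{b\in\R}\|u-b\|_2\le C\|\delta\,\nabla u\|_2\qquad\forall\,u\in H^1_{\rm loc}(\Omega)\cap L^2(\Omega).
\end{equation}

\begin{lemma}\label{harm}
If $\bw:B_1\to\R^N$ is harmonic in the unit ball, then $|\nabla^2\bw(\mathbf 0)|\le C\|d(\nabla\bw)\|_{L^2(B_1)}$.
\end{lemma}

\begin{proof}
Let $\bF=\nabla\bw$, $\bM=\bF^T\bF-\bI$ and $\eta=\|d(\bF)\|_{L^2(B_1)}$. Interior estimates for harmonic functions give $|\bF|+|\nabla\bF|\le C(1+\eta)$ on $B_{3/4}$, so we may assume $\eta\le1$. Then $|\bM|\le Cd(\bF)$ on $B_{3/4}$, and $\|\bM\|_{L^1(B_{3/4})}\le C\eta$. Since $\bF$ is harmonic,
\[
\Delta\bM=2\sum_i(\partial_i\bF)^T\partial_i\bF,\qquad\Delta\Tr\bM=2|\nabla\bF|^2 .
\]
Testing the second identity with a cut-off function gives $\int_{B_{1/2}}|\nabla\bF|^2\,d\bx\le C\eta$. By the mean value property, $|\Delta\bM|\le2|\nabla\bF|^2\le C\eta$ on $B_{1/4}$. The interior estimate for Poisson's equation now yields
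\[
|\bM(\mathbf 0)|+|\nabla\bM(\mathbf 0)|\le C\big(\|\bM\|_{L^1(B_{1/4})}+\|\Delta\bM\|_{L^\infty(B_{1/4})}\big)\le C\eta .
\]
The identity $2\,\partial_k\bw\cdot\partial_i\partial_l\bw=\partial_iM_{kl}+\partial_lM_{ik}-\partial_kM_{il}$ shows that $|\bF^T\partial_i\bF|\le C\eta$ at the origin. The claim follows, because $\partial_i\bF=\bF(\bF^T\partial_i\bF)-(\bF\bF^T-\bI)\partial_i\bF$ and $|\bF\bF^T-\bI|=|\bM|$.
\end{proof}

\begin{proof}[Proof of \eqref{rigid}]
We may assume that $\varepsilon=\|\nabla\by^T\nabla\by-\bI\|_2$ is finite. A matrix with $\det\bF>0$ can be written as $\bF=\mathbf P\,{\rm diag}(\lambda_i)\,\mathbf Q$ with $\mathbf P,\mathbf Q\in SO(N)$ and $\lambda_i>0$. All the numbers $|\lambda_i-1|$ and $|\lambda_i\lambda_k-1|$ are at most $\max_l|\lambda_l^2-1|\le|\bF^T\bF-\bI|$. As $N\le3$, both $\bF$ and $\cof\bF$ lie within $\sqrt N\,|\bF^T\bF-\bI|$ of $\mathbf P\mathbf Q$. Hence
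\[
\|d(\nabla\by)\|_2+\|\nabla\by-\cof\nabla\by\|_2\le C\varepsilon .
\]
Write $\by=\bw+\bz$ with $\bw$ harmonic and $\bz\in H^1_0(\Omega;\R^N)$. Piola's identity $\dv\cof\nabla\by=\mathbf 0$ holds in distributions for $\by\in H^1$ when $N\le3$, and here $\cof\nabla\by\in L^2$. So
\[
\|\nabla\bz\|_2^2=\int_\Omega(\nabla\by-\cof\nabla\by)\cdot\nabla\bz\,d\bx\le C\varepsilon\|\nabla\bz\|_2 .
\]
Thus $\|\nabla\bz\|_2\le C\varepsilon$ and $\|d(\nabla\bw)\|_2\le C\varepsilon$. Rescaling Lemma \ref{harm} gives
\[
\delta(\bx)^2|\nabla^2\bw(\bx)|^2\le C\,\delta(\bx)^{-N}\int_{|\bx'-\bx|<\delta(\bx)/2}d(\nabla\bw(\bx'))^2\,d\bx'\qquad\forall\,\bx\in\Omega .
\]
In this integral $|\bx-\bx'|<\delta(\bx')\le\frac32\delta(\bx)$. Integrating in $\bx$ and using Fubini's theorem, we get $\|\delta\,\nabla^2\bw\|_2\le C\varepsilon$. By \eqref{wp} there is a constant matrix $\bA$ with $\|\nabla\bw-\bA\|_2\le C\varepsilon$, hence $\|\nabla\by-\bA\|_2\le C\varepsilon$. Finally
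\[
|\Omega|^{1/2}d(\bA)\le\|\nabla\by-\bA\|_2+\|d(\nabla\by)\|_2\le C\varepsilon,
\]
so $\bA$ can be replaced by a nearest rotation.
\end{proof}

\end{document}
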